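\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\At}{\mathit{At}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\lar}{\leftarrow}
\newcommand{\Ent}{\mathrm{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf The cost of translating logic programs into clausal theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stable models of a logic program are usually computed by passing to a set
of clauses. The Clark completion describes the supported models, and
positive recursion is then handled either by loop formulas or by new
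atoms. We determine the worst-case cost of both methods, with no
complexity-theoretic assumptions. For a program of size $m$ with $r$
recursive atoms, about $2^r$ clauses suffice if no new atoms are used, and
polynomially many clauses suffice with $O(r\log m)$ new atoms. We prove
that in general there is no useful compromise. For every $\varepsilon>0$
there are programs of polynomial size for which every translation with at
most $2^{(1-\varepsilon)r}$ clauses has $\Omega(r\log m)$ new atoms. If
rules have at most $t$ recursive atoms in the positive body, the number of
new atoms that polynomial-size translations need is $(t\pm o(1))\,r\log_2 r$.

We also determine how many loop formulas are needed for a program with $n$
atoms. The worst case is $(1.7087\ldots)^{n+o(n)}$. For models with at
most $k$ true atoms, $O(k2^k\log n)$ formulas always suffice. For models
with at most $k$ false atoms, $\Theta(n^k)$ formulas may be necessary for
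each fixed $k$. Hence, no solver that treats recursion through loop
formulas can improve on the exponent of exhaustive search for large stable
models, even if it is given a satisfiability oracle.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is concerned with the gap between logic programs under the
stable-model semantics \cite{gl88} and clausal propositional theories.
Existence of a model is NP-complete in both formalisms. Lonc and
Truszczy\'nski \cite{lt03}, continuing \cite{tru02}, compared them by
means of fixed-parameter complexity \cite{df99}. They asked whether a
stable model with at most $k$ true atoms (a {\em small} model), or with at
most $k$ false atoms (a {\em large} model), can be found much faster than
by trying all $O(n^k)$ candidates. They proved that the first problem is
W[2]-complete and that the second is W[3]-hard, while their counterparts
for clausal theories lie in W[2]. This suggests that exhaustive search is
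hard to beat, and that programs are harder than clauses. Both conclusions
depend on unproved conjectures about the W hierarchy.

The comparison matters because solvers do work with clauses. The Clark
completion \cite{cl78} captures the supported models of a program, and
these are the stable models if there is no positive recursion
\cite{fag94}. Recursion is dealt with in one of two ways. The first is to
add {\em loop formulas} \cite{lz04}, of which there may be exponentially
many. The second is to add {\em new atoms} that describe a derivation of
the model \cite{bd94,jan06}. One would like to know what each method must
cost, and whether some combination is cheaper than both.

The general lower bounds known to us are conditional. Lifschitz and
Razborov \cite{lr06} showed that programs have no equivalent formulas of
polynomial size in the same atoms, unless
${\rm P}\subseteq{\rm NC}^1/{\rm poly}$. Their theorem does not cover new
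atoms. Hecher \cite{hec22} showed that efficient translations must
increase treewidth by a logarithmic factor. He assumed the Exponential
Time Hypothesis, which was refuted in 2026 \cite{oai26} (see \cite{kk26}
for the situation since then). We give unconditional lower bounds together
with matching upper bounds.

Throughout, $n$ is the number of atoms of a program $P$ and $m$ is its
size, that is, the number of occurrences of atoms in it. An atom is {\em
recursive} if it lies on a cycle of the positive dependency graph, and $r$
is the number of such atoms. The {\em rank} of $P$ is the largest number
of recursive atoms in the positive body of a rule with a recursive head.
Logarithms are binary. As is common in solvers, each rule $\rho$ has a
{\em body atom} $[\rho]$. For $M\subseteq\At(P)$ we put
\[
M^*=M\cup\{[\rho]\colon \mbox{$M$ satisfies the body of $\rho$}\}.
\]

\begin{definition}
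A {\em translation} of $P$ is a clausal theory $\Phi$ over $\At(P)$, the
body atoms and a set $Y$ of {\em new atoms}, with the following property.
A set $M\subseteq\At(P)$ is a stable model of $P$ if and only if
$M^*\cup Z$ is a model of $\Phi$ for some $Z\subseteq Y$.
\end{definition}

Body atoms are not counted as new. Clauses may be of any length, and
$\Phi$ need not be modular or efficiently computable. Table \ref{tab1}
shows our results on translations.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
programs & clauses allowed & new atoms\\
\hline\hline
all & $O(m)+r2^r$ & $0$\\
\hline
all & from $O(mr^2)$ to $2^{(1-\varepsilon)r}$ & $\Theta(r\log m)$\\
\hline
rank at most $t$ & from $O(m)+r^{O(t)}$ to $2^{r^{o(1)}}$ &
$(t\pm o(1))\,r\log r$\\
\hline
\end{tabular}
\caption{The worst-case number of new atoms. In the second row
$m\geq r^c$, where $c$ depends on $\varepsilon$. In the third row $t$ is
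fixed and $m\geq r^{t+2}$.}
\label{tab1}
\end{center}
\end{table}

The first row and the upper bound in the second row come from the two
classical methods. Our main theorem is the lower bound in the second row.
It says that the two methods are essentially the only options. A
translation that improves the base of the exponential $2^r$ at all must
use, up to a constant factor, as many new atoms as a translation of
polynomial size. In the third row we also determine the leading constant.
For $t=1$ the hard program is the usual program for reachability in a
directed graph.

Next, we ask how many loop formulas must be added to the completion in
order to exclude all supported models that are not stable. It is well
known that programs can have exponentially many loops, but most of their
formulas may be redundant. Let $\Ent$ be the binary entropy function and
let $\gamma=0.7729\ldots$ be the solution of $\Ent(\gamma)=\gamma$ in the
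interval $(1/2,1)$. Then $2^\gamma=1.7087\ldots$. The answers are given in
Table \ref{tab2}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
models & always sufficient & sometimes necessary\\
\hline\hline
at most $k$ true atoms & $\lceil k2^k\ln(n+1)\rceil$ & $2^{k-o(k)}$\\
\hline
at most $k$ false atoms & $(en/k)^k$ & $((n-k)/(2k))^k$\\
\hline
all & $(n+2)2^{\gamma n}$ & $2^{\gamma n-o(n)}$\\
\hline
\end{tabular}
\caption{The number of loop formulas.}
\label{tab2}
\end{center}
\end{table}

The first two rows give an unconditional form of the asymmetry between
small and large models found in \cite{lt03}. For small models, recursion
can be removed at a fixed-parameter tractable cost. For large models, it
can force $\Theta(n^k)$ steps. This answers the question about exhaustive
search for large models, for all solvers based on loop formulas or
unfounded sets.

Our results have limits. They do not locate any problem in the W hierarchy
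and do not separate its levels. They do not decide whether programs have
translations of size $O(m)$. Indeed, a lower bound superlinear in $m$ on
the number of new atoms would give a superlinear circuit lower bound for
recognizing stable models. Finally, Table \ref{tab1} is about clausal
theories. We do not know whether it remains valid for translations into
programs without recursion or into formulas of bounded depth. The latter
question is akin to the problem of defining connectivity in monadic NP
with arbitrary built-in relations \cite{fsv95}.

Trade-offs between clauses and auxiliary variables have been studied for
the parity function \cite{ppz99,ekms22}. Our proofs combine several known
ideas. We remove long clauses by a random restriction, in the manner of
\cite{fss84}, and count minimal models by a bounded search tree
\cite{df99}. Edges that point backwards, and so do not help reachability,
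were used by Ajtai and Fagin \cite{af90}. The upper bounds in Table
\ref{tab2} use the random colorings familiar from color coding
\cite{ayz95}.

Section \ref{prel} contains terminology, the two classical translations
and a counting lemma. Sections \ref{arbitrary} and \ref{bounded} establish
the second and the third row of Table \ref{tab1}, respectively. Section
\ref{loops} establishes Table \ref{tab2}.

\section{Preliminaries}
\label{prel}

A {\em program} is a finite set of propositional rules
\[
\rho=\ \ a\lar b_1,\ldots,b_p,\n(c_1),\ldots,\n(c_q).
\]
We write $h(\rho)=a$ and $b^+(\rho)=\{b_1,\ldots,b_p\}$. A set
$M\subseteq\At(P)$ is a {\em model} of $P$ if it contains the head of each
rule whose body it satisfies. A model is {\em supported} if each of its
atoms is the head of such a rule. The {\em reduct} $P^M$ consists of the
rules in which no negated atom belongs to $M$, with negated atoms deleted.
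Its least model is $\lm(P^M)$, and $M$ is {\em stable} if $M=\lm(P^M)$.
Stable models are supported, and $\lm(P^M)\subseteq M$ for every model
$M$. By $\comp(P)$ we mean the clausal form of the completion. It has
$O(m)$ clauses, and its models are the sets $M^*$ with $M$ supported.

The {\em positive dependency graph} has an edge from $h(\rho)$ to each
atom of $b^+(\rho)$, for every rule $\rho$. We denote the set of recursive
atoms by $\Rec(P)$ and put $\rec(\rho)=b^+(\rho)\cap\Rec(P)$. We write
$[k]$ for $\{1,\ldots,k\}$ when $k$ is a number. A {\em choice} for an
atom $x$ is the pair of rules $x\lar\n(\bar x)$ and $\bar x\lar\n(x)$.

The first two lemmas are standard \cite{fag94,bd94,lz04,lee05}. We prove
them in the form that we need.

\begin{lemma}
\label{order}
A supported model $M$ of $P$ is stable if and only if $M\cap\Rec(P)$ can
be linearly ordered so that each of its atoms $a$ is the head of a rule
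$\rho_a$ whose body holds in $M$ and all atoms of $\rec(\rho_a)$ precede
$a$.
\end{lemma}
Proof: If $M$ is stable, we order atoms as they are derived from $P^M$.
Conversely, suppose that the order exists. For each non-recursive
$a\in M$, let $\rho_a$ be any rule with head $a$ whose body holds in $M$.
Let $Z=M\setminus\lm(P^M)$. For every $a\in Z$, the set $b^+(\rho_a)$
meets $Z$. If $Z\neq\emptyset$, then by following such atoms we find a
cycle in the positive dependency graph. Its atoms are recursive, and each
precedes the one before it, which is impossible. Thus $M=\lm(P^M)$.
\hfill$\Box$

\medskip
The {\em loop formula} of a set $U\subseteq\At(P)$ is
\[
\LF(U)=\ \ \bigvee_{a\in U}a\ \Rightarrow\
\bigvee\{[\rho]\colon h(\rho)\in U,\ b^+(\rho)\cap U=\emptyset\}.
\]
It is equivalent to $|U|$ clauses. We say that $U$ {\em excludes} $M$ if
$\LF(U)$ is false in $M^*$.

\begin{lemma}
\label{exclude}
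No set excludes a stable model. If $M$ is a model of $P$ that is not
stable, then every set $U$ with $U\cap M=M\setminus\lm(P^M)$ excludes $M$.
\end{lemma}
Proof: If $M$ is stable and meets $U$, then the rule that derives the
first atom of $U$ makes $\LF(U)$ true. For the second assertion, note that
$U$ meets $M$. Suppose that $h(\rho)\in U$, $b^+(\rho)\cap U=\emptyset$
and the body of $\rho$ holds in $M$. Then
$b^+(\rho)\subseteq M\setminus U=\lm(P^M)$. Hence
$h(\rho)\in\lm(P^M)=M\setminus U$, a contradiction. \hfill$\Box$

\medskip
The next theorem restates the methods of \cite{lz04} and of
\cite{bd94,jan06} in our terms. Here and later, numbers are stored in new
atoms in binary. The statement that certain new atoms have given values is
a conjunction of literals, and so it may serve as the premise of a clause.

\begin{theorem}
\label{classical}
Every program with $r\geq1$ recursive atoms has
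\begin{enumerate}
\item a translation with $O(m)+r2^r$ clauses and no new atoms, and
\item a translation with $O(mr^2)$ clauses and at most
$2r\lceil\log m\rceil$ new atoms.
\end{enumerate}
\end{theorem}
Proof: (1) We take $\comp(P)$ and $\LF(U)$ for all $U\subseteq\Rec(P)$.
Stable models satisfy this theory by Lemma \ref{exclude}. If $M^*$
satisfies it, we build the order of Lemma \ref{order} step by step. The
formula $\LF(U)$, where $U$ is the set of true recursive atoms not yet
placed, supplies the next atom and its rule.

(2) For each recursive atom $a$ we store a level, using
$\lceil\log r\rceil$ atoms, and the number of a rule, using
$\lceil\log m\rceil$ atoms. We add to $\comp(P)$ the following
requirement. If $a$ is true and its stored rule is $\rho$, then
$h(\rho)=a$, the atom $[\rho]$ is true, and each atom of $\rec(\rho)$ has
a lower level than $a$. This takes $O(mr^2)$ clauses. Lemma \ref{order}
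shows that we obtain a translation. \hfill$\Box$

\medskip
Both lower bounds in Table \ref{tab1} end with an application of the
following lemma. We identify an assignment with its set of true atoms.

\begin{lemma}
\label{count}
Let $\Psi$ be a clausal theory over disjoint sets $X$ and $Y$, in which
each clause has at most $K$ positive literals from $X$. Let ${\cal J}$ be
a family of $N$-element subsets of $X$. Assume that each $J\in{\cal J}$
extends to a model of $\Psi$ by some subset of $Y$, and that no proper
subset of $J$ does. Then $|{\cal J}|\leq2^{|Y|}K^N$.
\end{lemma}
Proof: We fix $Z\subseteq Y$ and an order of the clauses, and count the
sets $J\in{\cal J}$ for which $J\cup Z$ is a model. Let $J'$ be a proper
subset of such a set $J$. Then $J'\cup Z$ falsifies some clause, and the
first such clause $C$ depends only on $J'$ and $Z$. Since $J\cup Z$
satisfies $C$, some atom of $J\setminus J'$ occurs in $C$ positively.
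Thus $J$ can be built from $\emptyset$ in $N$ steps, with at most $K$
options in each step. \hfill$\Box$

\section{The case of arbitrary programs}
\label{arbitrary}

In this section we prove our main theorem. The idea is to have many rules
whose bodies hold in the model but which take no part in its derivation. A
clause that mentions too many rules is likely to mention one of these, and
then it tells us nothing. We first construct the positive bodies.

\begin{lemma}
\label{family}
Let $k\geq2$ be even, let $0<\delta\leq1/2$ and let $d$ be an integer such
that $(d/k)^\delta\geq8$. There are sets $B_1,\ldots,B_d\subseteq[k]$ such
that
\begin{enumerate}
\item every $S\subseteq[k]$ of size $k/2$ contains $B_j$ for at least
$\frac k2(d/k)^\delta$ indices $j$, and
\item every $W\subseteq[k]$ of size at most $(\frac12-\delta)k$ contains
$B_j$ for at most $6k$ indices $j$.
\end{enumerate}
\end{lemma}
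Proof: Let $\pi$ satisfy $(1-\pi)^{(1/2+\delta)k}=k/d$. We put each
element in each $B_j$ independently with probability $\pi$. For a set $W$
as in (2), the expected number of indices is at most $k$. By the Chernoff
bound, it exceeds $6k$ with probability at most $2^{-6k}$. For a set $S$
as in (1), the expected number is
\[
d(k/d)^{1/(1+2\delta)}=k(d/k)^{2\delta/(1+2\delta)}\geq k(d/k)^\delta
\geq8k.
\]
The number falls below half of its expectation with probability at most
$e^{-k}$. Since $2^k(2^{-6k}+e^{-k})<1$, the assertion follows.
\hfill$\Box$

\begin{theorem}
\label{main}
For every $\varepsilon\in(0,1)$ there is a constant $c$ such that the
following holds for all sufficiently large $r$ and all $m\geq r^c$. There
is a program of size at most $m$, with at most $r$ recursive atoms, for
which every translation with at most $2^{(1-\varepsilon)r}$ clauses has at
least $\frac1c\,r\log m$ new atoms.
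\end{theorem}
Proof: We choose $\delta\in(0,1/2)$ with $\Ent(\delta)\leq\varepsilon/4$,
and set
\[
c=\frac{20}{\varepsilon\delta},\qquad
\ell=\lfloor\varepsilon r/4\rfloor,\qquad
d=\left\lfloor\frac{m}{3r^2}\right\rfloor .
\]
Let $k$ be the largest even integer not exceeding $r-\ell-1$. For large
$r$ we have $d/k\geq\sqrt m$, and so Lemma \ref{family} provides sets
$B_1,\ldots,B_d$. The program $P$ has choices for the atoms $y_i$ and
$x_{j,v}$, where $i\in[k]$, $j\in[d]$ and $v\in[\ell]$. Its other rules
are
\[
p_i\lar y_i,\qquad
q_v\lar x_{j,v},\{p_i\colon i\in B_j\},\qquad
g\lar q_1,\ldots,q_\ell,\qquad
p_i\lar g.
\]
The size of $P$ is at most $3dr^2\leq m$. Only the $k+\ell+1\leq r$ atoms
$p_i$, $q_v$ and $g$ can be recursive.

Let $S\subseteq[k]$ and $X\subseteq[d]\times[\ell]$. We denote by
$M_{S,X}$ the set that contains $g$, all $p_i$ and all $q_v$, and resolves
the choices so that $y_i$ is true exactly for $i\in S$ and $x_{j,v}$ is
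true exactly for $(j,v)\in X$. Consider the condition
\begin{equation}
\label{cond}
\mbox{for every $v\in[\ell]$ there is $j$ with $(j,v)\in X$ and
$B_j\subseteq S$.}
\end{equation}
If it holds, the reduct derives all $q_v$, then $g$, and then all $p_i$.
If it fails, the reduct does not derive $g$. Thus $M_{S,X}$ is stable if
and only if (\ref{cond}) holds.

Let $\Phi$ be a translation of $P$ with $L\leq2^{(1-\varepsilon)r}$
clauses and a set $Y$ of new atoms. On the sets $M_{S,X}^*$, each atom of
$P$ and each body atom is either constant or equivalent to a literal over
the atoms $y_i$ and $x_{j,v}$. After these substitutions we have a theory
$\Psi$ with at most $L$ clauses. The assignment $(S,X)$ extends to a model
of $\Psi$ if and only if (\ref{cond}) holds.

For a clause $C$ of $\Psi$, let $W(C)$ be the union of those sets $B_j$
for which some $x_{j,v}$ occurs in $C$ positively. We call $C$ {\em long}
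if $|W(C)|>(\frac12-\delta)k$. If $C$ is long, a set of size $k/2$
containing $W(C)$ has fewer than $\delta k$ further elements. There are at
most $2^{\Ent(\delta)k}$ such sets. Since $k\geq(1-\varepsilon/4)r-2$, for
large $r$ we have
\[
L\,2^{\Ent(\delta)k}\leq2^{(1-3\varepsilon/4)r}<\frac{2^k}{k+1}
\leq\binom{k}{k/2}.
\]
Hence, some $S$ of size $k/2$ contains $W(C)$ for no long clause $C$.

We fix the atoms $y_i$ according to $S$, and make $x_{j,v}$ true whenever
$B_j\not\subseteq S$. This satisfies all long clauses. By Lemma
\ref{family}(2), each remaining clause has at most $6k\ell$ positive
literals of the form $x_{j,v}$. Let ${\cal J}$ consist of the sets that
contain, for each $v\in[\ell]$, exactly one atom $x_{j,v}$ with
$B_j\subseteq S$, and nothing else. The atoms that we made true do not
contribute to (\ref{cond}). Therefore, each member of ${\cal J}$ satisfies
(\ref{cond}) and none of its proper subsets does. Lemmas \ref{family}(1)
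and \ref{count} yield
\[
\left(\frac k2\,(d/k)^\delta\right)^{\ell}\leq|{\cal J}|\leq
2^{|Y|}(6k\ell)^\ell .
\]
As $m\geq r^{5/\delta}$, we have $12\ell\leq m^{\delta/4}$ for large $r$.
Consequently,
\[
|Y|\geq\ell\log\frac{m^{\delta/2}}{12\ell}\geq
\frac{\varepsilon r}{5}\cdot\frac\delta4\log m=\frac1c\,r\log m .
\]
This completes the proof. \hfill$\Box$

\medskip
Theorems \ref{classical} and \ref{main} give the first two rows of Table
\ref{tab1}. Taking $m=\lceil r^c\rceil$, we obtain the following
corollary.

\begin{corollary}
For every $\varepsilon>0$ there are programs with at most $r$ recursive
atoms and of size polynomial in $r$, for which every translation has more
than $2^{(1-\varepsilon)r}$ clauses or at least $r\log r$ new atoms.
\hfill$\Box$
\end{corollary}

\section{The case of programs of bounded rank}
\label{bounded}

Theorem \ref{main} uses rules with long positive bodies. We now fix the
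rank $t\geq1$. Unless $t$ is displayed in them, constants hidden in the
$O$-notation in this section may depend on $t$.

Let $r>t$. An {\em arc} is a pair $\alpha=(B,v)$, where $v\in[r]$,
$B\subseteq[r]\setminus\{v\}$ and $|B|\leq t$. We call $v$ its {\em head}
and $B$ its {\em body}. For every arc $\alpha=(B,v)$, the program $R(r,t)$
contains a choice for $x_\alpha$ and the rule
\[
a_v\lar x_\alpha,\{a_u\colon u\in B\}.
\]
This program has rank $t$, size $O(r^{t+1})$ and $r$ recursive atoms. The
program $R(r,1)$ guesses a directed graph and computes the vertices that
are reachable from a root.

\begin{theorem}
\label{ranklow}
Every translation of $R(r,t)$ with at most $L$ clauses, $L\geq2$, has at
least
\[
t\,r\log r-(t+1)\,r\,(\log\log L+\log\log r)-O(r)
\]
new atoms.
\end{theorem}
Proof: We may assume that $r$ is large. For a set $G$ of arcs, let
$\cl(G)$ be the least subset of $[r]$ that contains the head of an arc of
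$G$ whenever it contains its body. Let $M_G$ contain all atoms $a_v$ and
resolve the choices according to $G$. Then $M_G$ is stable if and only if
$\cl(G)=[r]$. On the sets $M_G^*$, each atom and each body atom is
constant or equivalent to a literal over the atoms $x_\alpha$. Thus a
translation with new atoms $Y$ gives a theory $\Psi$ with at most $L$
clauses, such that $G$ extends to a model of $\Psi$ if and only if
$\cl(G)=[r]$.

Let $\eta=1/\log r$ and $w=1+\eta^{-1}\ln(3L)$. We call a clause of $\Psi$
{\em long} if the arcs that occur in it positively involve more than $w$
elements of $[r]$. Independently, we declare each element of $[r-1]$ to be
{\em early} with probability $\eta$ and {\em late} with probability
$\eta$. The remaining elements, together with $r$, form the set $V$. Let
$G_0$ consist of
\begin{enumerate}
\item all arcs with an early head,
\item all arcs with a late element in the body, and
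\item all arcs $(\{r\},v)$ with $v$ late.
\end{enumerate}
The positive arcs of a long clause involve more than $w-1$ elements of
$[r-1]$. Each of these elements, independently, puts one of those arcs in
$G_0$ with probability at least $\eta$. So the probability that the clause
has no positive arc in $G_0$ is at most $(1-\eta)^{w-1}\leq1/(3L)$. By
Markov's inequality, $|V|<(1-4\eta)r$ with probability at most $1/2$.
Hence, we can fix an outcome in which every long clause has a positive arc
in $G_0$ and $N=|V|\geq(1-4\eta)r$.

An arc is {\em inner} if its head and body lie in $V$. Let $J$ be a set of
inner arcs. If $\cl(J)=V$, then $\cl(G_0\cup J)=[r]$, by the arcs of the
first and the third kind. If $r\notin\cl(J)$, then $\cl(J)$ together with
the early elements is closed under $G_0\cup J$, and so
$\cl(G_0\cup J)\neq[r]$.

We make the arcs of $G_0$ true and all other arcs that are not inner
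false. This satisfies the long clauses. There are at most $w^{t+1}$ arcs
on a set of at most $w$ elements. Thus each remaining clause has at most
$w^{t+1}$ positive literals $x_\alpha$.

We now define the family ${\cal J}$. We enumerate $V$ as $v_1,\ldots,v_N$
with $v_N=r$. We set $B_1=\emptyset$, and for $i\geq2$ we choose
$B_i\subseteq\{v_1,\ldots,v_{i-1}\}$ of size $\min(t,i-1)$ with
$v_{i-1}\in B_i$. The family ${\cal J}$ consists of all resulting sets
$J=\{(B_i,v_i)\colon i\in[N]\}$. We have $\cl(J)=V$, while deleting the
$i$-th arc leaves the closure $\{v_1,\ldots,v_{i-1}\}$. Therefore, $J$
determines the enumeration, and $r\notin\cl(J')$ for each proper subset
$J'$ of $J$. So Lemma \ref{count} applies.

For $i\geq2$ there are at least $((i-1)/t)^{t-1}$ choices of $B_i$. This
is clear if $i\leq t$ or $t=1$. Otherwise, it follows from
$\binom{i-2}{t-1}\geq(\frac{i-2}{t-1})^{t-1}$ and
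$\frac{i-2}{t-1}\geq\frac{i-1}{t}$. Hence,
\[
2^{|Y|}w^{(t+1)N}\geq|{\cal J}|\geq
(N-1)!\prod_{i=2}^{N}\left(\frac{i-1}{t}\right)^{t-1}\geq
\left(\frac{N-1}{et}\right)^{t(N-1)} .
\]
Since $r-4r/\log r\leq N\leq r$, the logarithm of the last expression is
$t\,r\log r-O(r)$. Moreover, $w\leq3\log L\log r$. Taking logarithms gives
the assertion. \hfill$\Box$

\medskip
Storing a level and $t$ body atoms for each recursive atom takes
$(t+1)\,r\log r$ bits. To match Theorem \ref{ranklow}, we order the
derivation so that one body atom per rule can be stored almost for free.
We use the standard unary encoding of a monotone sequence \cite{el74}.

\begin{theorem}
\label{rankup}
Every program of rank at most $t$ with $r\geq2$ recursive atoms has a
translation with $O(m)+r^{O(t)}$ clauses and at most $t\,r\log r+O(r)$ new
atoms.
\end{theorem}
Proof: Let $\Rec(P)=\{a_1,\ldots,a_r\}$ and $\ell=\lceil\log(r+1)\rceil$.
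The new atoms store
\begin{enumerate}
\item numbers $p_i$ and $q_{i,1},\ldots,q_{i,t-1}$ for each $i\in[r]$,
\item bits $z_1,\ldots,z_{2r}$, and
\item a counter $c_j$ for each multiple $j$ of $\ell$, $0\leq j\leq2r$.
\end{enumerate}
Each number and each counter takes $\ell$ atoms, so the total is
$t\,r\ell+O(r)$.

We include $\comp(P)$. We require that the numbers $p_i$ are distinct
elements of $[r]$, that $c_j$ is the number of ones among
$z_1,\ldots,z_j$, and that there are $r$ ones in all. These requirements
split into $O(r^2)$ conditions on $O(\ell)$ atoms each, since a counter
can be checked against the previous one. So they take polynomially many
clauses.

Let $g_i$ be the number of zeros before the $i$-th one. The equality
$g_i=g$ means that $z_{i+g}=1$ and that there are $i$ ones among
$z_1,\ldots,z_{i+g}$. It depends on one counter and at most $\ell$ bits.
For each $i\in[r]$ we put
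$I_i=\{g_i,q_{i,1},\ldots,q_{i,t-1}\}\setminus\{0\}$, and require that
$I_i\subseteq[i-1]$ and that
\[
a_{p_i}\ \Rightarrow\ \bigvee\{[\rho]\colon h(\rho)=a_{p_i},\
\rec(\rho)\subseteq\{a_{p_j}\colon j\in I_i\}\}.
\]
To express this, we go through all values of $g_i$ and of the numbers
$q_{i,j}$. For each of them we go through all assignments to the
$O(t\ell)$ new atoms that are then relevant, and write at most one clause.
This gives $r^{O(t)}$ clauses.

If $M^*$ extends to a model of the theory, then $M$ is supported and
$a_{p_1},\ldots,a_{p_r}$ induces an order as in Lemma \ref{order}. So $M$
is stable.

Conversely, let $M$ be stable. We list the atoms of $M\cap\Rec(P)$
greedily. A rule is {\em available} if its body holds in $M$, its head is
an unlisted recursive atom, and all atoms of $\rec(\rho)$ are listed. Its
{\em key} is the last position of an atom of $\rec(\rho)$, or $0$ if there
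is no such atom. By Lemma \ref{order}, some rule is available until all of
$M\cap\Rec(P)$ is listed. In step $i$ we take an available rule with the
least key and list its head. We let $g_i$ be this key, and let the numbers
$q_{i,j}$ be the positions of the other atoms of $\rec(\rho)$, padded with
zeros.

The rule taken in step $i+1$ was either available in step $i$ or has key
$i$. In both cases $g_{i+1}\geq g_i$. We append the false recursive atoms,
setting $g_i=i-1$ and $q_{i,j}=0$ for them. The sequence $g_1,\ldots,g_r$
is non-decreasing and has values in $\{0,\ldots,r-1\}$. Hence, it is
encoded by a string with $r$ ones and $r$ zeros, and all requirements are
met. \hfill$\Box$

\medskip
If $L=2^{r^{o(1)}}$, then $\log\log L=o(\log r)$. So Theorems
\ref{ranklow} and \ref{rankup} give the third row of Table \ref{tab1}. In
particular, we have the following result.

\begin{corollary}
The least number of new atoms in a translation of the reachability program
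$R(r,1)$ is $(1\pm o(1))\,r\log r$, for every bound on the number of
clauses between a suitable polynomial in $r$ and $2^{r^{o(1)}}$.
\hfill$\Box$
\end{corollary}

\section{The number of loop formulas}
\label{loops}

Let $\lambda(P)$ be the least number of sets that together exclude every
supported model of $P$ that is not stable. We define $\lambda_k(P)$ and
$\lambda'_k(P)$ in the same way, considering only models with at most $k$
true atoms and with at most $k$ false atoms, respectively.

\begin{theorem}
\label{loopup}
Let $P$ be a program with $n$ atoms and let $1\leq k\leq n$. Then
\[
\lambda_k(P)\leq\lceil k2^k\ln(n+1)\rceil,\qquad
\lambda'_k(P)\leq(en/k)^k,\qquad
\lambda(P)\leq(n+2)2^{\gamma n}.
\]
\end{theorem}
Proof: Let $M$ be a supported model that is not stable. By Lemma
\ref{exclude}, a uniformly random set $U\subseteq\At(P)$ excludes $M$ with
probability at least $2^{-|M|}$. So $q$ independent random sets all fail
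with probability less than $\exp(-q2^{-|M|})$. There are at most $(n+1)^k$
sets $M$ with $|M|\leq k$, and the first bound follows by the union bound.

There are at most $(en/k)^k$ sets with at most $k$ false atoms. We use one
set $U$ for each of them, which gives the second bound.

Finally, by the union bound again, some $\lceil n2^{\gamma n}\rceil$ sets
exclude all the relevant models of size at most $\gamma n$. There are at
most $2^{\Ent(\gamma)n}=2^{\gamma n}$ larger models, and we exclude them
one at a time. \hfill$\Box$

\medskip
We follow \cite{lee05} in allowing arbitrary sets $U$. If only strongly
connected sets are allowed, as in \cite{lz04}, the bounds grow by a factor
of at most $n$. Indeed, let $U$ exclude a model $M$, and consider the
strong components of the dependency graph induced on $U$. Among those that
meet $M$, take one from which no other such component can be reached. This
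component excludes $M$ as well.

All three lower bounds come from one construction. A {\em pattern system}
on a finite set $D$ is a family $\Sigma$ of {\em patterns}
$\sigma=(A_\sigma,C_\sigma)$. Here $A_\sigma$ and $C_\sigma$ are disjoint
subsets of $D$, and the sets $T_\sigma=A_\sigma\cup C_\sigma$ are pairwise
distinct and have a common size $h$. A set $W\subseteq D$ {\em fits}
$\sigma$ if $W\cap T_\sigma=C_\sigma$. The {\em overlap} of $\Sigma$ is
the largest number of patterns that a single set fits.

For $g\geq1$, the program $Q(\Sigma,g)$ has atoms $c_i$ and $d^i$, where
$i\in[g]$ and $d\in D$. We put $c_{g+1}=c_1$. Let $\Gamma^i_\sigma$ be the
list of literals $\n(d^i)$, $d\in D\setminus T_\sigma$. For each $i\in[g]$
and $\sigma\in\Sigma$, with $C_\sigma=\{d_1,\ldots,d_p\}$, the program
contains the rules $d^i\lar\Gamma^i_\sigma$, $d\in A_\sigma$, and the
chain of rules
\[
d_1^i\lar c_i,\Gamma^i_\sigma,\qquad
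d_2^i\lar d_1^i,\Gamma^i_\sigma,\qquad\ldots,\qquad
c_{i+1}\lar d_p^i,\Gamma^i_\sigma .
\]
If $p=0$, the chain is the single rule $c_{i+1}\lar c_i,\Gamma^i_\sigma$.

The program $Q^+(\Sigma,g)$ has one more atom, $f$. For each $i$, it has
the additional rule $f\lar\n(f),\n(c_i)$ and, for each $X\subseteq D$ that
is not among the sets $T_\sigma$, the rule
\[
f\lar\n(f),\{d^i\colon d\in X\},\{\n(d^i)\colon d\in D\setminus X\}.
\]
If $|D|=b$, then $Q^+(\Sigma,g)$ has $g(b+1)+1$ atoms and size
$O(g2^bb^2)$. For $\bar\sigma=(\sigma_1,\ldots,\sigma_g)\in\Sigma^g$ we
define
\[
M(\bar\sigma)=\{c_1,\ldots,c_g\}\cup
\{d^i\colon i\in[g],\ d\in T_{\sigma_i}\}.
\]

\begin{lemma}
\label{patterns}
Let $\Sigma$ have overlap $\omega$. In each of the programs $Q(\Sigma,g)$
and $Q^+(\Sigma,g)$, the sets $M(\bar\sigma)$ are supported models that
are not stable, and at least $(|\Sigma|/\omega)^g$ sets are needed to
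exclude them all. Moreover, $Q^+(\Sigma,g)$ has no stable model.
\end{lemma}
Proof: Let $M=M(\bar\sigma)$. The list $\Gamma^i_\tau$ holds in $M$ if and
only if $T_{\sigma_i}\subseteq T_\tau$, that is, if $\tau=\sigma_i$. No
rule with head $f$ has its body true in $M$. Thus the rules whose bodies
hold in $M$ are exactly those introduced for the pairs $(i,\sigma_i)$.
Their heads lie in $M$, and each atom of $M$ is the head of exactly one of
them. So $M$ is a supported model. The $g$ chains form a single cycle $K$,
which consists of the atoms $c_i$ and $d^i$, $d\in C_{\sigma_i}$. The set
$K$ excludes $M$, and so $M$ is not stable.

Let $U$ exclude $M$. Then $U$ meets $M$, and each of the rules just
described whose head is in $U$ has a positive body atom in $U$. Hence $U$
contains no atom $d^i$ with $d\in A_{\sigma_i}$, and with each atom of $K$
it contains its predecessor on $K$. It follows that $U\cap M=K$. In
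particular, $\{d\colon d^i\in U\}$ fits $\sigma_i$ for every $i$.
Therefore, $U$ excludes at most $\omega^g$ of the $|\Sigma|^g$ models
$M(\bar\sigma)$.

A stable model of $Q^+(\Sigma,g)$ cannot contain $f$, and so it falsifies
the bodies of all rules with head $f$. It would then be of the form
$M(\bar\sigma)$, which is impossible. \hfill$\Box$

\begin{lemma}
\label{random}
If $b\geq4$ and $1\leq h\leq b$, there is a pattern system on $[b]$ with
$\min\{2^h,\binom bh\}$ patterns of size $h$ and overlap less than $b$.
\end{lemma}
Proof: We take the required number of distinct $h$-element sets, and split
each of them into $A_\sigma$ and $C_\sigma$ uniformly and independently. A
fixed set $W$ fits each pattern with probability $2^{-h}$. So it fits at
least $b$ patterns with probability at most
$\binom{|\Sigma|}{b}2^{-hb}\leq1/b!$. There are $2^b<b!$ sets $W$.
\hfill$\Box$

\begin{theorem}
\label{looplow}
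\begin{enumerate}
\item For every $k\geq4$ there is a program $P$ of size polynomial in $k$,
with no stable model, such that
$\lambda_k(P)\geq2^{k-O(k\log\log k/\log k)}$.
\item Let $k\geq1$, $b\geq2$ and $n=k(b+1)$. There is a program $P$ with
$n$ atoms and at most two literals in each body, which has no stable model
with at most $k$ false atoms and satisfies
$\lambda'_k(P)\geq((n-k)/(2k))^k$.
\item For every $n\geq16$ there is a program $P$ with at most $n$ atoms,
of size $O(n^2\log n)$ and with no stable model, such that
$\lambda(P)\geq2^{\gamma n-O(n\log\log n/\log n)}$.
\end{enumerate}
\end{theorem}
Proof: (1) Let $h=\lfloor\log k\rfloor$, $b=2h$ and
$g=\lfloor k/(h+1)\rfloor$. Since $\binom{2h}{h}\geq2^h$, Lemma
\ref{random} gives a system $\Sigma$ with $2^h$ patterns. We take
$P=Q^+(\Sigma,g)$. Each model $M(\bar\sigma)$ has $g(h+1)\leq k$ atoms. By
Lemma \ref{patterns}, $\lambda_k(P)\geq(2^h/(2h))^g$, as required.

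(2) Let $D=[b]$. For each $p\in D$ we take the pattern with
$A=\{1,\ldots,p-1\}$ and $C=\{p+1,\ldots,b\}$. Only the sets
$\{p,\ldots,b\}$ and $\{p+1,\ldots,b\}$ fit it, and so the overlap is at
most $2$. Let $P=Q(\Sigma,k)$. Each list $\Gamma^i_\sigma$ is a single
literal, and each model $M(\bar\sigma)$ has $k$ false atoms. By Lemma
\ref{patterns}, $\lambda'_k(P)\geq(b/2)^k=((n-k)/(2k))^k$.

In a stable model, for every $i$ some atom $d^i$ is false, for otherwise
none of these atoms would be supported. So a stable model with at most $k$
false atoms would be of the form $M(\bar\sigma)$, which is impossible.

(3) Let $b=\lfloor\log n\rfloor$, $h=\lfloor\gamma b\rfloor$ and
$g=\lfloor(n-1)/(b+1)\rfloor$. Since $1/2\leq h/b\leq\gamma$, we have
$\Ent(h/b)\geq\gamma$. Thus both $2^h$ and $\binom bh$ are at least
$2^{\gamma b}/(b+1)$. We take $\Sigma$ from Lemma \ref{random} and
$P=Q^+(\Sigma,g)$. Lemma \ref{patterns} gives
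\[
\lambda(P)\geq\left(\frac{2^{\gamma b}}{b(b+1)}\right)^{g}
=2^{\gamma n-O(n\log\log n/\log n)}.
\]
The size of $P$ is $O(g2^bb^2)=O(n^2\log n)$. \hfill$\Box$

\medskip
Theorems \ref{loopup} and \ref{looplow} prove Table \ref{tab2}. To draw
the consequence for solvers, we call an algorithm {\em loop-based} if it
reports that there is no stable model of the requested size only after
listing sets whose loop formulas are inconsistent with $\comp(P)$ and the
size bound. It may establish this inconsistency by any means. The method
of \cite{lz04} is loop-based. So are the tableau and conflict-driven
procedures formalized in \cite{gs13,gks12}, because each of their
inferences about unfounded sets follows from the loop formula of the set
in question. Rewriting the program before the search is not covered.

\begin{corollary}
For every fixed $k\geq1$, each loop-based algorithm lists $\Omega(n^k)$
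sets in the worst case when deciding whether a program has a stable model
with at most $k$ false atoms. This holds for programs with at most two
literals in each body, and even if the algorithm has a satisfiability
oracle. \hfill$\Box$
\end{corollary}

By Theorem \ref{loopup}, no such argument is possible for small models.
There, an $n^{\Omega(k)}$ lower bound for a solver has to come from its
reasoning with clauses, as it does in \cite{abr21}.

\end{document}
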